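\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Dirac cohomology by rearrangement]{Dirac cohomology of unipotent representations via the rearrangement inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper gives a short proof of the formulas of Barbasch and Pand\v zi\'c \cite{BP} for the Dirac cohomology of unipotent representations of $Sp(2n,\bbR)$ and $U(p,q)$.

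We first collect the general facts that will be used. Let $G$ be one of these groups, $K$ a maximal compact subgroup, and $\frg=\frk\oplus\frs$ the complexified Cartan decomposition. Choose a common Cartan subalgebra of $\frg$ and $\frk$, and compatible positive systems with half sums $\rho_\frg$ and $\rho_\frk$. Let $W\supset W_\frk$ be the Weyl groups, and let $W^1$ be the set of $\sigma\in W$ for which $\sigma\rho_\frg$ is $\frk$-dominant. We write $E_\mu$ for the irreducible $\frk$-module with highest weight $\mu$, and $\mu^-$ for its lowest weight. The dominant $W_\frk$-conjugate of a weight $\nu$ is denoted by $\{\nu\}$.

If $X$ is a $(\frg,K)$-module and $Spin$ is the spin module for $\frs$, the Dirac operator $D$ acts on $X\otimes Spin$. Vogan's \emph{Dirac cohomology} is
\[
H_D(X)=\Ker D/(\Ker D\cap\im D),
\]
a module for the spin double cover of $K$. Suppose that $X$ is irreducible and unitary, with real infinitesimal character $\Lambda$. The first two facts below go back to Parthasarathy \cite{P1,P2} (see also \cite{HP2}), and the third is from \cite{PRV}.
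\begin{itemize}
\item[-] Every $E_\tau$ in $X\otimes Spin$ satisfies $\|\tau+\rho_\frk\|\ge\|\Lambda\|$, and $H_D(X)$ is the sum of the isotypic components for which equality holds.
\item[-] $Spin$ is the direct sum of the $E_{\sigma\rho_\frg-\rho_\frk}$, $\sigma\in W^1$.
\item[-] $E_{\{\mu^-+\gamma\}}$ occurs exactly once in $E_\mu\otimes E_\gamma$, and every other constituent $E_\tau$ has $\|\tau+\rho_\frk\|>\|\{\mu^-+\gamma\}+\rho_\frk\|$.
\end{itemize}
For a $K$-type $E_\mu$ of $X$ and $\sigma\in W^1$, put
\[
\tau(\mu,\sigma)=\{\mu^-+\sigma\rho_\frg-\rho_\frk\},
\]
and call the pair $(\mu,\sigma)$ \emph{sharp} if $\|\tau(\mu,\sigma)+\rho_\frk\|=\|\Lambda\|$. When the $K$-types of $X$ have multiplicity one, the three facts give
\begin{equation}\label{sharp}
H_D(X)=\bigoplus_{(\mu,\sigma)\ \mathrm{sharp}}E_{\tau(\mu,\sigma)}.
\end{equation}
For $U(p,q)$ only, we also use Vogan's conjecture, proved by Huang and Pand\v zi\'c.

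\begin{theorem}[\cite{HP1,HP2}]\label{HP}
If $E_\tau$ occurs in $H_D(X)$, then $\tau+\rho_\frk\in W\Lambda$.
\end{theorem}

The method of \cite{BP} is to fix a weight $\tau$ allowed by this theorem and solve $\tau(\mu,\sigma)=\tau$. For $Sp(2n,\bbR)$, where $X$ is lifted from $O(p,q)$, the weights are divided into two classes exchanged by an automorphism, and their coordinates are located by an induction. The case $pq=0$ is handled separately, eight parity cases follow, and a second case analysis deals with $p+q=n+1$. For $U(p,q)$ there is another induction, and four forms of the lowest $K$-type.

Here we do not fix $\tau$. We put the coordinates of $\mu^-+\sigma\rho_\frg-\rho_\frk$ in one explicit order, not necessarily the dominant one, and add $\rho_\frk$. The resulting vector $\zeta$ satisfies $\|\tau(\mu,\sigma)+\rho_\frk\|\ge\|\zeta\|$ by the rearrangement inequality. For $Sp(2n,\bbR)$ one has $\|\zeta\|\ge\|\Lambda\|$ simply because distinct integers cannot all be small, and the case of equality gives all the sharp pairs at once. They correspond to lattice paths on a grid of mesh two, and a single count covers Proposition 3.4 and Theorems 3.7 and 3.8 of \cite{BP}. The same vector $\zeta$ yields their Theorem 5.3, on $U(p,q)$. Neither induction is needed. We take as given only the facts above and the known description of the modules: unitarity, infinitesimal character and $K$-types.

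Several ingredients come from earlier work. The reduction \eqref{sharp} is used in \cite{BP}, and before that by Huang, Pand\v zi\'c and Protsak \cite{HPP}, who treat lifts from compact groups. Equations equivalent to \eqref{ab} below are reached in \cite{BP} by the route just described. Our double steps correspond to the pairs of consecutive coordinates used there, and the pigeonhole step and final count in Section \ref{sec:DU} also have counterparts there. The minimum over $\sigma$ of the norm we estimate is Dong's spin norm \cite{D}; rearrangements are used to study it, for a different problem, in \cite{YD}. Dong and Wong have computed the Dirac index, a signed version of $H_D$, for larger families. Their formula for $U(p,q)$ \cite{DW1} includes the binomial coefficients of \cite{BP}, although an index by itself bounds multiplicities only from below. For the unipotent modules of $Sp(2n,\bbR)$ they rely on the proof in \cite{BP}; see \cite{DW2}.

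\section{The unipotent modules for $Sp(2n,\bbR)$}

\subsection{}
The following notation serves for both groups. Put
\[
\delta_N=\left(\tfrac{N-1}{2},\tfrac{N-3}{2},\dots,-\tfrac{N-1}{2}\right).
\]
Adding a scalar to a vector means adding it to every entry. Let $\cP_r$ be the set of partitions $\alpha_1\ge\dots\ge\alpha_r\ge0$. If $\alpha\in\cP_r$ and $\beta\in\cP_s$ have at most $N$ nonzero parts in total, put
\[
\mu_N(\alpha,\beta)=\tfrac{r-s}{2}+(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\bbR^N,
\]
with as many zeros between the nonzero parts as are needed to get $N$ entries.

\subsection{}\label{modSp}
Let $G=Sp(2n,\bbR)$. Then $K=U(n)$ and $\rho_\frk=\delta_n$. The $\sigma\rho_\frg$, $\sigma\in W^1$, are the decreasing vectors whose entries have absolute values $1,\dots,n$ in some order.

Let $p,q\ge0$ and $k\ge1$ be integers with $p+q=2k\le n+1$. Let $\eps,\eta\in\{0,1\}$, with $\eps=0$ if $p=0$ and $\eta=0$ if $q=0$. When $2k=n+1$, assume also that $(\eps,\eta)\ne(1,1)$, and that $\eps=\eta=0$ if $pq=0$. The module $X=X(p,q;\eps,\eta)$ of \cite[Section 2]{BP}, written $X'$ there when $2k=n+1$, is the theta lift of a character of $O(p,q)$. It is unitary, with infinitesimal character
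\[
\Lambda=(n-k,n-k-1,\dots,-k+1).
\]
Its $K$-types have multiplicity one. They are the $\mu_n(\alpha,\beta)$, where $\alpha\in\cP_p$ and $\beta\in\cP_q$ have at most $n$ nonzero parts in total and satisfy
\begin{equation}\label{parity}
\alpha_i\equiv\eps,\qquad \beta_j\equiv\eta\pmod 2\qquad(1\le i\le p,\ 1\le j\le q).
\end{equation}
For $2k\le n$ these are instances of general results on the stable range \cite{L,LM,Pr}. The bound on the number of parts matters only for $2k=n+1$, when it says that $\alpha_p=0$ or $\beta_q=0$.

\section{Dirac cohomology for $Sp(2n,\bbR)$}

\subsection{}\label{constr}
We construct $\zeta$ in a form that will also apply to $U(p,q)$. Let $N=r+s+m$ with $r,s,m\ge0$, and put $k=\frac{r+s}{2}$. Let $\alpha\in\cP_r$ and $\beta\in\cP_s$, and let
\[
z=(x_1,\dots,x_s,\ t_1,\dots,t_m,\ -y_r,\dots,-y_1)
\]
be strictly decreasing, with nonzero entries that differ by integers. Suppose that $u$ of the $t_i$ are positive and $v$ are negative. Consider
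\[
\nu=\mu_N(\alpha,\beta)^-+z-\delta_N,
\]
where passing to the lowest weight reverses the order of the entries. The $i$-th entry of $\delta_N-\frac{r-s}{2}$ is $s-i+\frac{m+1}{2}$. So the $m$ middle entries of $\nu$ form the vector $t-\delta_m$, and the $2k$ outer entries are
\begin{equation}\label{outer}
x_j-\beta_j-(s-j)-\tfrac{m+1}{2}\qquad\text{and}\qquad -y_i+\alpha_i+(r-i)+\tfrac{m+1}{2}.
\end{equation}
Let $\omega$ list the outer entries in decreasing order. Reorder $\nu$ by writing the first $u$ middle entries, then $\omega$, then the last $v$ middle entries. Adding $\delta_N$ to the result gives
\[
\zeta=(t_1+k,\dots,t_u+k,\ c_1,\dots,c_{2k},\ t_{u+1}-k,\dots,t_m-k),
\]
where $c=\omega+\delta_{2k}+\frac{v-u}{2}$. Note that $c$ is strictly decreasing.

\begin{lemma}\label{key}
Put $\lambda=\{\nu\}+\delta_N$.
\begin{enumerate}
\item $\|\zeta\|\le\|\lambda\|$, and all entries of $\zeta$ lie in the interval $[\lambda_N,\lambda_1]$.
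\item All entries of $\zeta$ lie in $k+z_1+\bbZ$. If $\zeta$ is strictly decreasing, then $\zeta=\lambda$.
\item For $e\in\bbR$, we have $c=\delta_{2k}+e$ if and only if, for all $i$ and $j$,
\[
\alpha_i=y_i-(r-i)-(v+\tfrac12-e),\qquad \beta_j=x_j-(s-j)-(u+\tfrac12+e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the permutations of $\nu$, the decreasing one has the largest inner product with $\delta_N$. This gives $\|\zeta\|\le\|\lambda\|$. Each entry of $\zeta$ is an entry of $\nu$ plus an entry of $\delta_N$, while $\lambda_1$ is the sum of the two maxima and $\lambda_N$ is the sum of the two minima.

(2) The entries of $\mu_N(\alpha,\beta)$ lie in $k+\bbZ$, and those of $\delta_N$ differ by integers. This gives the first claim. So if $\zeta$ is strictly decreasing, its gaps are at least $1$. Then $\zeta-\delta_N$ is weakly decreasing, and equals $\{\nu\}$.

(3) The equation $c=\delta_{2k}+e$ says that all the numbers \eqref{outer} equal $e+\frac{u-v}{2}$. Substitute $m=u+v$.
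\end{proof}

\subsection{}
Let $X$ be as in Subsection \ref{modSp}, and put $m=n-2k\ge-1$. Let $\cT$ be the set of $\tau$ such that $\tau+\rho_\frk$ is the decreasing arrangement of
\[
k-1,k-2,\dots,-k+1\qquad\text{and}\qquad \pm k,\ \pm(k+1),\ \dots,\ \pm(n-k)
\]
for some choice of the $m+1$ signs. For $\tau\in\cT$, let $n_+$ and $n_-$ be the numbers of plus and minus signs chosen, so that $n_++n_-=m+1$. If $m=-1$ there are no signs, and $\cT$ consists of $\tau=0$ alone.

By a \emph{splitting} we mean a division of the $2k$ integers $m+1,\dots,n$ into two sequences $x_1>\dots>x_q$ and $y_1>\dots>y_p$. Given $\tau\in\cT$ and a splitting, put
\begin{equation}\label{ab}
\alpha_i=y_i-(p-i)-n_-,\qquad \beta_j=x_j-(q-j)-n_+ .
\end{equation}
These sequences are weakly decreasing, and nonnegative because $n_\pm\le m+1$. Thus $\alpha\in\cP_p$ and $\beta\in\cP_q$.

\begin{proposition}\label{pairs}
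Every sharp pair has $\tau(\mu,\sigma)\in\cT$. For $\tau\in\cT$, the sharp pairs with $\tau(\mu,\sigma)=\tau$ correspond bijectively to the splittings for which the partitions \eqref{ab} satisfy \eqref{parity}. Under this correspondence $\mu=\mu_n(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Let $\mu=\mu_n(\alpha,\beta)$ be any $K$-type of $X$, and let $z=\sigma\rho_\frg$ with $\sigma\in W^1$.

Suppose that $m\ge0$, and form $\zeta$ with $(N,r,s)=(n,p,q)$. The $|t_i|$ are $m$ distinct positive integers, and the $c_i$ are $2k$ distinct integers. Hence
\[
\|\tau(\mu,\sigma)+\rho_\frk\|^2\ \ge\ \|\zeta\|^2=\sum_{i=1}^m(|t_i|+k)^2+\|c\|^2\ \ge\ \sum_{i=1}^m(i+k)^2+\sum_{i=-k+1}^{k}i^2=\|\Lambda\|^2 .
\]
The second inequality is an equality exactly when the $|t_i|$ are $1,\dots,m$ in some order and $c=\delta_{2k}+e$ with $e=\pm\frac12$. In that case $\zeta$ is strictly decreasing, so $\zeta=\tau(\mu,\sigma)+\rho_\frk$ and the first inequality is an equality too. These conditions therefore characterize the sharp pairs, and they imply $\tau(\mu,\sigma)\in\cT$.

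Choosing $\tau\in\cT$ is the same as choosing $t$ and $e$, and then $n_+=u+\frac12+e$ and $n_-=v+\frac12-e$. By Lemma \ref{key}(3), the condition on $c$ is just \eqref{ab}. It forces $x_j,y_i\ge0$, so $x$ and $y$ form a splitting. Conversely, any splitting together with $t$ defines a vector $z=\sigma\rho_\frg$, and \eqref{ab} defines a $K$-type of $X$ exactly when \eqref{parity} holds.

If $m=-1$, then $\Lambda=\delta_n$ consists of the $n$ integers nearest to $0$. Since $\tau(\mu,\sigma)+\rho_\frk$ has distinct integer entries, the pair is sharp exactly when $\tau(\mu,\sigma)=0$, that is, when $z=\delta_n-\mu^-$. Define $x$ and $y$ by \eqref{ab}, with $n_\pm=0$. The bound on the number of parts says that $x_q=0$ or $y_p=0$, and $\delta_n-\mu^-$ is $(x_1,\dots,x_q,-y_p,\dots,-y_1)$ with one zero deleted. This has the form $\sigma\rho_\frg$ exactly when $x$ and $y$ form a splitting of $0,\dots,n$.
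\end{proof}

\subsection{}
It remains to count. A \emph{path} is a sequence of unit steps in $\bbZ^2$, each going east or north. Let $\Gamma$ be the grid made of the vertical lines with abscissa in $\eps+2\bbZ$ and the horizontal lines with ordinate in $\eta+2\bbZ$.

\begin{theorem}\label{mainSp}
Let $X=X(p,q;\eps,\eta)$, with $p+q=2k\le n+1$. Only the $E_\tau$ with $\tau\in\cT$ can occur in $H_D(X)$. The multiplicity of such an $E_\tau$ is the number of paths from $(n_+,n_-)$ to $(n_++q,\,n_-+p)$ contained in $\Gamma$. With $(a,b)=(n_++\eps,\,n_-+\eta)$ reduced modulo $2$, this number is
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cccc}
(a,b)&(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
p,q\text{ even}&\binom{k}{p/2}&\binom{k-1}{p/2}&\binom{k-1}{q/2}&0\\
p,q\text{ odd}&0&\binom{k-1}{(p-1)/2}&\binom{k-1}{(p-1)/2}&0
\end{array}
\]
where $\binom{k-1}{k}=0$.
\end{theorem}

\begin{proof}
Encode a splitting as a path: start at $(n_+,n_-)$, read $m+1,\dots,n$ in increasing order, and go east for each $x_j$ and north for each $y_i$. The step for $x_j$ is preceded by $x_j-(m+1)$ steps, of which $q-j$ go east. Its ordinate is therefore
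\[
n_-+x_j-(m+1)-(q-j)=\beta_j .
\]
In the same way, the step for $y_i$ has abscissa $\alpha_i$. So \eqref{parity} says precisely that the path lies in $\Gamma$, and the first two assertions follow from \eqref{sharp} and Proposition \ref{pairs}.

Between two crossings of $\Gamma$, a path in $\Gamma$ is an arbitrary sequence of straight double steps. Recall that $p\equiv q\pmod 2$. If $a=b$, each endpoint is either a crossing or off the grid. Both are crossings only when $a=b=0$ and $p,q$ are even, and then we choose which $p/2$ of $k$ double steps go north. If $a\ne b$, each endpoint lies on exactly one line of $\Gamma$. The first and last steps are then forced, and $k-1$ double steps remain. For $p,q$ odd, one forced step goes east and the other north. For $p,q$ even, both go east if $a=1$, and both go north if $b=1$. This gives the table.
\end{proof}

\begin{remark}
The weights called special in \cite{BP} are those with a plus sign on $k$. For them $a\equiv u+\eps+1$ and $a+b\equiv n+1+\eps+\eta$. So for $p,q$ even, the four columns are the cases IIa, Ia, Ib, IIb of \cite[Theorem 3.7]{BP}. For $p,q$ odd, the inner columns are case I and the outer columns are case II. Taking $pq=0$ gives \cite[Proposition 3.4]{BP}. Taking $2k=n+1$, where $(a,b)=(\eps,\eta)$, gives \cite[Theorem 3.8]{BP}.
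\end{remark}

\section{The unipotent modules for $U(p,q)$}\label{sec:U}

\subsection{}
Let $G=U(p,q)$ with $n=p+q$ even, and put $d=\frac{p-q}{2}$. Then $K=U(p)\times U(q)$ and $\rho_\frk=(\delta_p\,|\,\delta_q)$. The $\sigma\rho_\frg$, $\sigma\in W^1$, are obtained by distributing the entries of $\delta_n$ into two decreasing blocks of lengths $p$ and $q$.

Let $r,s\ge0$ be integers with $r+s\le\min(p,q)$, and put
\[
k=\tfrac{r+s}{2},\qquad M=n-4k .
\]
Thus $M$ is even, while $k$ may be a half-integer. Let $\xi$ be an integer with $|\xi|\le M/2$.

\subsection{}
Let $X$ be the module $X(p_1,q_1,\xi)$ of \cite[Section 4]{BP}, where $(p_2,q_2)=(s,r)$ and $(p_1,q_1)=(p-s,q-r)$. Up to a twist by a character, it is the stable range theta lift of a unitary character of $U(r,s)$. (For $r+s$ odd, this normalization puts it on the $\det^{1/2}$ cover of $G$, which makes no difference below.) It is unitary, with infinitesimal character
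\[
\Lambda=(\xi+\delta_{M+2k},\ \delta_{2k}).
\]
By the bound on $\xi$, the first string contains all entries of the second. The $K$-types have multiplicity one, and are
\[
\mu=\xi+\big(\mu_p(\alpha,\beta)\,\big|\,\mu_q(\alpha',\beta')\big),
\]
where $\alpha,\beta'\in\cP_r$ and $\beta,\alpha'\in\cP_s$ satisfy
\begin{equation}\label{match}
\beta'=\alpha+\xi+d,\qquad \beta=\alpha'+\xi-d .
\end{equation}
See again \cite{L,LM,Pr} for the general results. The four lowest $K$-types listed in \cite{BP} are the smallest solutions of \eqref{match} for the various signs of $\xi\pm d$. We will not need to distinguish them.

\section{Dirac cohomology for $U(p,q)$}\label{sec:DU}

\subsection{}
Given a $K$-type $\mu$ of $X$ and $\sigma\in W^1$, write $\xi+\sigma\rho_\frg=(z\,|\,z')$. Its entries are distinct elements of $\frac12+\bbZ$. Apply the construction of Subsection \ref{constr} to $(\alpha,\beta,z)$ and to $(\alpha',\beta',z')$. In the second block $r$ and $s$ are interchanged, and we mark all data with a prime. The vectors $t$ and $t'$ have $M$ entries in total.

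\begin{lemma}\label{sharpU}
The pair $(\mu,\sigma)$ is sharp if and only if the entries of $t$ and $t'$ fill the string $\xi+\delta_M$ and $c=c'=\delta_{2k}$. In that case $\tau(\mu,\sigma)+\rho_\frk=(\zeta\,|\,\zeta')$.
\end{lemma}

\begin{proof}
The string $\xi+\delta_M$ consists of the $\frac M2+\xi$ positive and the $\frac M2-\xi$ negative elements of $\frac12+\bbZ$ nearest to $0$. Moving each of them away from $0$ by $k$ gives $\xi+\delta_{M+2k}$ with $\delta_{2k}$ removed. So if $t$ and $t'$ fill the string, then $(\zeta\,|\,\zeta')$ has the entries of $\Lambda$, with two copies of $\delta_{2k}$ replaced by $c$ and $c'$. If also $c=c'=\delta_{2k}$, then $\zeta$ and $\zeta'$ are strictly decreasing. By Lemma \ref{key}(2) we get $(\zeta\,|\,\zeta')=\tau(\mu,\sigma)+\rho_\frk$, and the pair is sharp.

Conversely, let the pair be sharp. By Theorem \ref{HP} and Lemma \ref{key}(1), all entries of $\zeta$ and $\zeta'$ are within $\frac{M-1}{2}+k$ of $\xi$. Hence the positive entries of $t$ and $t'$ are at most $\xi+\frac{M-1}{2}$, and the negative ones are at least $\xi-\frac{M-1}{2}$. These $M$ distinct numbers therefore fill the string. Now $c$ has $2k$ distinct entries in $k+\frac12+\bbZ$, so $\|c\|\ge\|\delta_{2k}\|$, with equality only for $c=\delta_{2k}$. The same holds for $c'$. Since $\|(\zeta\,|\,\zeta')\|\le\|\Lambda\|$ by Lemma \ref{key}(1), both are equalities.
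\end{proof}

\subsection{}
As for $Sp(2n,\bbR)$, Lemma \ref{key}(3) now recovers $\mu$ from $\sigma$.

\begin{theorem}\label{mainU}
Let $X$ be as in Section \ref{sec:U}. Then $E_\tau$ occurs in $H_D(X)$ exactly when $\tau+\rho_\frk$ is a permutation of $\Lambda$ that is strictly decreasing in each block. Every such $E_\tau$ has multiplicity
\[
\binom{r+s}{s}=\binom{p_2+q_2}{p_2}.
\]
\end{theorem}

\begin{proof}
Such a permutation has one copy of $\delta_{2k}$ in each block. Choosing it is therefore the same as distributing $\xi+\delta_M$ between $t$ and $t'$. By Lemma \ref{sharpU}, no other $\tau$ occurs. Fix $t$ and $t'$. By Lemmas \ref{sharpU} and \ref{key}(3), we must count the $\sigma$ with these middle entries for which
\begin{equation}\label{abU}
\begin{aligned}
\alpha_i&=y_i-(r-i)-v-\tfrac12,&\qquad \beta_j&=x_j-(s-j)-u-\tfrac12,\\
\beta'_i&=x'_i-(r-i)-u'-\tfrac12,&\qquad \alpha'_j&=y'_j-(s-j)-v'-\tfrac12
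\end{aligned}
\end{equation}
are nonnegative and satisfy \eqref{match}. These sequences are automatically integral and weakly decreasing.

We have $u+v=p-2k$, $u'+v'=q-2k$ and $u+u'=\frac M2+\xi$. It follows that $v-u'=d-\xi$ and $v'-u=-d-\xi$. So \eqref{match} reads $x'_i-\xi=y_i+\xi$ and $x_j-\xi=y'_j+\xi$. Calling these common values $g_i$ and $f_j$, we see that \eqref{match} holds exactly when $\sigma\rho_\frg$ has the form
\[
(f_1,\dots,f_s,\ t-\xi,\ -g_r,\dots,-g_1\ \big|\ g_1,\dots,g_r,\ t'-\xi,\ -f_s,\dots,-f_1).
\]
The middle entries use up $\delta_M$, so all $|f_j|$ and $|g_i|$ are at least $\frac{M+1}{2}$.

If the numbers \eqref{abU} are nonnegative, then $x_j,y_i>0$. Hence $f_j,g_i>-|\xi|\ge-\frac M2$, and so $f_j,g_i>0$. Conversely, if all $f_j$ and $g_i$ are positive, then
\[
x_j,\,x'_i\ge\tfrac{M+1}{2}+\xi=u+u'+\tfrac12,\qquad y_i,\,y'_j\ge\tfrac{M+1}{2}-\xi=v+v'+\tfrac12,
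\]
so the last term of each sequence in \eqref{abU} is nonnegative. The solutions are thus the divisions of the $r+s$ numbers $\frac{M+1}{2},\dots,\frac{n-1}{2}$ into $f_1>\dots>f_s$ and $g_1>\dots>g_r$. There are $\binom{r+s}{s}$ of them, and \eqref{sharp} finishes the proof.
\end{proof}

\begin{thebibliography}{DW2}

\bibitem[BP]{BP} D. Barbasch, P. Pand\v zi\'c, \emph{Dirac cohomology of unipotent representations of $Sp(2n,\bbR)$ and $U(p,q)$}, J. Lie Theory \textbf{25} (2015), 185--213; arXiv:1302.2503. Statement numbers refer to the journal version.

\bibitem[D]{D} C.-P. Dong, \emph{On the Dirac cohomology of complex Lie group representations}, Transform. Groups \textbf{18} (2013), 61--79; erratum, 595--597.

\bibitem[DW1]{DW1} C.-P. Dong, K. D. Wong, \emph{On the Dirac series of $U(p,q)$}, arXiv:2003.07165.

\bibitem[DW2]{DW2} C.-P. Dong, K. D. Wong, \emph{Dirac index of some unitary representations of $Sp(2n,\bbR)$ and $SO^*(2n)$}, arXiv:2102.07942.

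\bibitem[HP1]{HP1} J.-S. Huang, P. Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. \textbf{15} (2002), 185--202.

\bibitem[HP2]{HP2} J.-S. Huang, P. Pand\v zi\'c, \emph{Dirac Operators in Representation Theory}, Birkh\"auser, 2006.

\bibitem[HPP]{HPP} J.-S. Huang, P. Pand\v zi\'c, V. Protsak, \emph{Dirac cohomology of Wallach representations}, Pacific J. Math. \textbf{250} (2011), 163--190.

\bibitem[L]{L} J.-S. Li, \emph{Singular unitary representations of classical groups}, Invent. Math. \textbf{97} (1989), 237--255.

\bibitem[LM]{LM} H. Y. Loke, J.-J. Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. \textbf{151} (2015), 179--206; arXiv:1302.1031.

\bibitem[P1]{P1} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. \textbf{96} (1972), 1--30.

\bibitem[P2]{P2} R. Parthasarathy, \emph{Criteria for the unitarizability of some highest weight modules}, Proc. Indian Acad. Sci. \textbf{89} (1980), 1--24.

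\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[Pr]{Pr} T. Przebinda, \emph{The duality correspondence of infinitesimal characters}, Colloq. Math. \textbf{70} (1996), 93--102.

\bibitem[YD]{YD} Z. Ying, C.-P. Dong, \emph{An enhanced Helgason--Johnson bound for $Sp(p,q)$}, arXiv:2608.26664.

\end{thebibliography}

\end{document}
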